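# A Short Route to the Flat Locus of a Brauer-Severi Fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocklandt, Symens and Van de Weyer described the flat locus of the Brauer-Severi fibration of a Cayley-Hamilton smooth order by a list of local quiver settings. We give a direct proof which uses neither the classification of cofree quiver settings nor the Popov conjecture for quivers. Necessity comes from one explicit affine space inside the fiber, and sufficiency from one estimate for products of matrices. The proof also corrects two pictures in the list. As an application, we recover the description of the flat points near a reduced central singularity.

## 1. Introduction

We work over an algebraically closed field $\mathbb C$ of characteristic zero. Let $A$ be an order in a central simple algebra of dimension $n^2$, with center the coordinate ring of a normal affine variety $X$. We assume that $A$ is *smooth*, meaning that its scheme $\mathtt{trep}_nA$ of trace preserving representations is smooth. The pairs consisting of such a representation and a cyclic vector form an open set $\mathtt{brauer}(A)\subset\mathtt{trep}_nA\times\mathbb C^n$. This set is a principal $\mathrm{GL}_n$-bundle over Van den Bergh's *Brauer-Severi scheme* $\mathtt{BS}(A)$ [10], and there is a projective morphism
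$$\pi:\mathtt{BS}(A)\to X$$
with general fiber $\mathbb P^{n-1}$. The *flat locus* is the set of $\xi\in X$ such that $\pi$ is flat along $\pi^{-1}(\xi)$.

Le Bruyn described $\pi$ locally by quivers and proved flatness for a class of orders over surfaces [6, 7]. In arbitrary dimension the flat locus was determined by Bocklandt, Symens and Van de Weyer [2, Section 3, Theorem 5]. They first identify the flat points with the points whose local quiver setting is cofree, using a formula for the fiber dimension and the Popov conjecture for quivers. They then extract their list from the classification of all cofree settings, which is the subject of a separate paper [3]. We know of no other proof.

Here we reach the list directly from the fiber. The only input from quiver theory is the standard material recalled in Section 2. Lemma 3 shows that two routes cannot merge on their way to a vertex of dimension one, since otherwise the fiber contains an $n$-parameter family. This single obstruction produces the list, and the equivalence with cofreeness comes out as a consequence.

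The statement needs one correction. Two pictures in [2, Theorem 5] show a chain of vertices of dimension $d-1$. That chain must consist of exactly one vertex: for longer chains the fibration is not flat. Our references to [2] are to its arXiv version. We have not compared it with the journal versions of [2] and [3], so the correction may have been noticed before.

The tools have well-known sources. The family in Lemma 3 lies in one of the affine charts indexed by trees, which go back to Van den Bergh [10] and were developed by Reineke [9] and Engel and Reineke [4]. Excluding a setting by passing to its local settings is the method of Bocklandt [1], also used in [3]. Covering a nullcone by flags is the usual Hilbert-Mumford argument. Lemma 5 is a simple relative of the codimension problem for matrices with product zero, for which see [5].

Section 2 fixes notation and collects the cited results. Section 3 proves the main result, Theorem 4. Section 4 applies it to central singularities. We do not revisit the description of the fibers in [2, Sections 5 and 6].

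## 2. Preliminaries

### 2.1. Definitions and Notations

A *setting* $(Q,\alpha)$ is a finite quiver $Q=(Q_0,Q_1,h,t)$ with a dimension vector $\alpha\ge\mathbf 1$. Its representation space is $\mathtt{rep}(Q,\alpha)$, and the quotient by $\mathrm{GL}_\alpha$ is $\mathtt{iss}(Q,\alpha)$. The fiber of the quotient map through $0$ is the nullcone $\mathtt{Null}(Q,\alpha)$. It consists of the *nilpotent* representations, those having a complete flag of graded subspaces which every arrow lowers.

The setting is *simple* if it has a simple representation. It is *cofree* if the quotient map is flat, or equivalently if $\mathbb C[\mathtt{rep}(Q,\alpha)]$ is free over its invariants.

A vertex is *thin* if it has dimension $1$, and *thick* otherwise. Paths are oriented. A *cycle* is a closed path without repeated vertices, possibly a loop. We write $\mathbf 1_S$ for the indicator vector of a set of vertices $S$, and $\varepsilon_x=\mathbf 1_{\{x\}}$. Put
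$$\beta^{\rm in}(x)=\sum_{h(a)=x}\beta(t(a)),\qquad \beta^{\rm out}(x)=\sum_{t(a)=x}\beta(h(a)).$$
The Euler form is then $\chi(\beta,\delta)=\sum_x(\beta(x)-\beta^{\rm in}(x))\,\delta(x)$.

A *connected sum* is a union of two subquivers, each containing an arrow, which share one vertex and no arrow. A setting is *prime* if it is not a connected sum at a thin vertex. Cutting at thin vertices as long as possible gives the *prime components*. Thus a loop at a thin vertex is a prime component. A quiver without arrows has none.

**Theorem 1** (Le Bruyn and Procesi [8]). *The invariants of a setting are generated by the traces along closed paths. A setting with at least one arrow is simple if and only if $Q$ is strongly connected,*
$$\alpha\le\alpha^{\rm in},\qquad\alpha\le\alpha^{\rm out},\tag{1}$$
*and $\alpha=\mathbf 1$ in case $Q$ is a cycle. For a simple setting, $\dim\mathtt{iss}(Q,\alpha)=1-\chi(\alpha,\alpha)$.*

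### 2.2. The Étale Local Structure

Let $\gamma\ge\mathbf 1$ be a second dimension vector. Consider representations $V$ of dimension $\alpha$ with $\gamma(x)$ *framing vectors* in each $V_x$ which together generate $V$. The group $\mathrm{GL}_\alpha$ acts freely on these data. Let $H(Q,\alpha,\gamma)$ be the orbit space, and let $F(Q,\alpha,\gamma)$ be the closed subset where $V$ is nilpotent.

**Theorem 2** (Le Bruyn [6], [7, Sections 2 and 4]). *Each $\xi\in X$ has local quiver data $(Q,\alpha,\gamma)$, with $(Q,\alpha)$ simple and $\gamma\cdot\alpha=n$, such that $\pi^{-1}(\xi)\cong F(Q,\alpha,\gamma)$. Étale locally at $\xi$, the quotient map $\mathtt{trep}_nA\to X$ is isomorphic to*
$$\mathrm{GL}_n\times^{\mathrm{GL}_\alpha}N\to N/\!\!/\mathrm{GL}_\alpha$$
*near $0$. Here $\mathtt{rep}(Q,\alpha)$ is the direct sum of $N$ and a trivial module (the traces of the marked loops).*

Let $\bigoplus S_i^{\oplus m_i}$ be a semisimple representation of a setting $(Q,\alpha)$, where the $S_i$ are distinct simples with dimension vectors $\beta_i$. Its *local setting* $(Q',\alpha')$ has a vertex of dimension $m_i$ for each $i$, and $\delta_{ij}-\chi(\beta_i,\beta_j)$ arrows from $i$ to $j$.

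**Theorem 3** ([8] for the first assertion, [4] for the second). *The setting $(Q',\alpha')$ is simple if and only if $(Q,\alpha)$ is. The map $H(Q,\alpha,\gamma)\to\mathtt{iss}(Q,\alpha)$ is projective, and its fiber over $\bigoplus S_i^{\oplus m_i}$ is $F(Q',\alpha',\gamma')$, where $\gamma'(i)=\gamma\cdot\beta_i$.*

One case will be used repeatedly. Take a simple representation of dimension $\delta\le\alpha$ in which some arrow is nonzero, and add the zero representation of dimension $\alpha-\delta$. We say that the resulting local setting arises by *splitting off* $\delta$. It consists of:

- the setting $(Q,\alpha-\delta)$, with its vertices of dimension zero deleted;
- a new thin vertex $\infty$, carrying some loops;
- $\delta^{\rm in}(x)-\delta(x)$ arrows $\infty\to x$ and $\delta^{\rm out}(x)-\delta(x)$ arrows $x\to\infty$.

To split off a cycle $c$ means to take $\delta=\mathbf 1_c$. The arrows $\infty\to x$ then correspond to the arrows from a vertex of $c$ to $x$ which do not belong to $c$, and dually for the arrows $x\to\infty$.

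## 3. The Flat Locus

The following prime settings make up the list. In each case $d\ge2$, and a cycle may be a loop.

- **Type A.** A cycle with dimension vector $\mathbf 1$.
- **Type B.** A cycle with all dimensions $d$, together with one extra thin vertex $w$ and arrows $w\rightleftarrows u$, where $u$ is a vertex of the cycle.
- **Type C.** A path $y_1\to\dots\to y_p$, $p\ge1$, with all dimensions $d$, together with two extra vertices $w,w'$ of dimensions $1$ and $d-1$ and arrows $y_p\to w\to y_1$ and $y_p\to w'\to y_1$.
- **Type D.** Two cycles sharing one vertex, with all dimensions $2$.

Call a simple setting *narrow* if $\dim F(Q,\alpha,\gamma)<\gamma\cdot\alpha$ for at least one $\gamma\ge\mathbf 1$. We show that narrow settings are built from these four types, and that settings built from them are cofree.

### 3.1. An Obstruction to Flatness

**Lemma 1.** *Local settings and prime components of a narrow setting are narrow.*

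**Proof.** Consider the points of $\mathtt{iss}(Q,\alpha)$ over which the fiber of $H(Q,\alpha,\gamma)$ has dimension at least $\gamma\cdot\alpha$. They form a closed set, by projectivity. This set is stable under rescaling the arrows and does not contain $0$, so it is empty. Since $\gamma'\cdot\alpha'=\gamma\cdot\alpha$, Theorem 3 gives the first claim.

Let $Q$ be a connected sum of $R$ and $R'$ at a thin vertex $w$. A simple representation of $Q$ remains simple on $R'$. Indeed, a subrepresentation of the restriction extends over $R$ by zero if it vanishes at $w$, and by the full spaces otherwise. Splitting off $\alpha|_{R'}$ gives $(R,\alpha|_R)$, up to loops at $w$. Loops at a thin vertex affect neither simplicity nor $F$, so $(R,\alpha|_R)$ is narrow. $\square$

A *step at $x$* replaces a vector $\beta\le\alpha$ by $\beta+\varepsilon_x$. It is allowed when
$$\beta(x)<\alpha(x)\quad\text{and}\quad\beta(x)<\beta^{\rm in}(x).$$

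**Lemma 2.** *In a simple setting, every $\beta\le\alpha$ other than $0$ and $\alpha$ allows a step.*

**Proof.** Suppose not. Then $\beta^{\rm in}\le\beta$ outside the set $E=\{x:\beta(x)=\alpha(x)\}$.

If $E$ is empty, the support of $\beta$ is closed under following arrows, so it is all of $Q_0$. Summing $\beta^{\rm in}\le\beta$ over $Q_0$ shows that exactly one arrow leaves each vertex. So $Q$ is a cycle and $\alpha=\mathbf 1=\beta$, a contradiction.

If $E$ is not empty, take a simple representation $V$. Put $W_x=V_x$ for $x\in E$ and $W_x=0$ otherwise. Repeatedly replace $W_x$ by $\sum_{h(a)=x}V(a)W_{t(a)}$ for all $x\notin E$. The spaces increase, and the bound $\dim W\le\beta$ is preserved. Their limit is a proper nonzero subrepresentation, again a contradiction. $\square$

A set $S$ of vertices is *rooted* at $v\in S$ if each of its elements can be reached from $v$ by a path inside $S$.

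**Lemma 3.** *Let $S$ be a rooted set in a narrow setting. Let $z=z_0\to\dots\to z_r=w$, $r\ge0$, be a path such that $z_0,\dots,z_{r-1}$ are thick, $w$ is thin and $w\notin S$. Then there is at most one arrow from $S$ to $z$.*

**Proof.** Suppose there are two, and let $v$ be a root of $S$. Starting from $\varepsilon_v$ we reach $\beta=\mathbf 1_S$ by allowed steps, and then $\beta^{\rm in}(z_0)\ge2$. Whenever $i<r$ and $\beta^{\rm in}(z_i)\ge2$, steps at $z_i$ achieve $\beta(z_i)\ge2$, and hence $\beta^{\rm in}(z_{i+1})\ge2$. We therefore reach a stage at which
$$\beta(w)=0,\qquad\beta^{\rm in}(w)\ge2.\tag{2}$$
By Lemma 2 we can continue until $\beta=\alpha$.

Build a basis along this sequence: begin with a vector $e_0$ at $v$, and create a new vector at $x$ for each step at $x$. A *slot at $x$* is a pair $(a,e)$, where $a$ is an arrow with head $x$ and $e$ is a basis vector at $t(a)$. At each vertex, number the basis vectors in order of creation. Number the slots in order of creation of $e$, breaking ties arbitrarily.

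At stage $\beta$ there are $\beta(x)$ basis vectors and $\beta^{\rm in}(x)$ slots at $x$. So the rule for steps says that *the $k$-th slot at $x$ exists before the $k$-th basis vector at $x$ is created*, unless that vector is $e_0$.

Define a representation by prescribing $V(a)e$ for every slot $(a,e)$:

1. For $k\le\alpha(x)$ and $(x,k)\ne(v,1)$, the $k$-th slot at $x$ goes to the $k$-th basis vector at $x$.
2. The first slot at $v$ goes to an arbitrary combination of the basis vectors at $v$ other than $e_0$.
3. The second slot at $w$ goes to an arbitrary multiple of the basis vector at $w$.
4. All other slots go to zero.

Every arrow sends each basis vector into the span of later ones. For rules 1 and 2 this follows from the italicized statement, and for rule 3 from (2). Hence $V$ is nilpotent. By rule 1, each basis vector is obtained from $e_0$ by applying a path which does not depend on the parameters.

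Given any $\gamma\ge\mathbf 1$, take $e_0$ as the first framing vector at $v$ and choose the other framing vectors freely. The total number of parameters is
$$(\alpha(v)-1)+1+(\gamma\cdot\alpha-\alpha(v))=\gamma\cdot\alpha.$$
An isomorphism between two of these framed representations fixes $e_0$, hence every basis vector, so their parameters agree. We obtain an injective morphism $\mathbb A^{\gamma\cdot\alpha}\to F(Q,\alpha,\gamma)$, contradicting narrowness. $\square$

### 3.2. Narrow Quiver Settings

We write $Q-w$ for the quiver obtained by deleting $w$ and its arrows.

**Lemma 4.** *In a prime narrow setting with at least one arrow, exactly one arrow enters each thin vertex $w$.*

**Proof.** This is clear if $Q$ is a single loop. Otherwise primality says that $w$ has no loop and that $Q-w$ is connected. For $x\ne w$ let $S_x$ be the set of vertices reachable from $x$ in $Q-w$. By strong connectedness and Lemma 3 with $r=0$, there is exactly one arrow $a_x$ from $S_x$ to $w$. An arrow $x\to y$ of $Q-w$ gives $S_y\subset S_x$, so $a_x=a_y$. Thus $a_x$ does not depend on $x$. Finally, every arrow $a$ into $w$ equals $a_{t(a)}$. $\square$

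**Proposition 1.** *A prime narrow setting with an arrow and a thin vertex is of type A, B or C.*

**Proof.** If all vertices are thin, then $Q$ is a cycle by Lemma 4. Otherwise, choose a strongly connected component $D$ of the full subquiver on the thick vertices, such that no arrow leads from $D$ to a thick vertex outside $D$. Some arrow $u\to w$ of $Q$ leaves $D$, and $w$ is thin.

This is the only arrow into $w$, so every vertex of $Q-w$ has a path to $u$ inside $Q-w$. Since $\alpha^{\rm out}(u)\ge2$, a second arrow leaves $u$. Hence $u$ lies on a cycle $c$ of $Q-w$. If $D$ contains an arrow, we choose $c$ inside $D$.

*Step 1: $Q-w=c$.* Let $I$ be the longest segment of $c$ which ends at $u$ and consists of thick vertices. Suppose that an arrow $y\to z$ with $z\in I$ does not belong to $c$. Then $y=w$. Otherwise Lemma 3 is contradicted by the set $S=c\cup\{y\}$, rooted at $y$, and the path from $z$ along $I$ to $u\to w$.

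Suppose that $I$ omits a vertex of $c$. Then $D$ is the single vertex $u$ without loops, so the successor $w'$ of $u$ on $c$ is thin. Let $z$ be the first vertex of $I$ and $s$ its predecessor on $c$, which is thin. As $\alpha^{\rm in}(z)\ge2$, a second arrow enters $z$, and we have seen that it comes from $w$. So the set $S=\{s\}\cup I\cup\{w\}$, rooted at $s$, sends two arrows to $z$. Lemma 3 for the path from $z$ along $I$ to $u\to w'$ forces $w'\in S$, that is, $w'=s$. Thus $s$ is the only vertex of $c$ outside $I$. By Lemma 4, its only incoming arrow belongs to $c$.

In both cases, every arrow of $Q-w$ with head on $c$ belongs to $c$. Since every vertex of $Q-w$ has a path to $u$ in $Q-w$, we get $Q-w=c$.

*Step 2: exactly one arrow leaves $w$.* After splitting off $c$, each arrow leaving $w$ gives an arrow $w\to\infty$. The new setting is narrow by Lemma 1, so Lemma 3 with $S=\{w\}$ allows only one.

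*Step 3: the dimensions.* Write $c$ as $y_1\to\dots\to y_m\to y_1$, where $w\to y_1$ and $u=y_p$. The inequalities (1) give
$$\alpha(y_1)\ge\dots\ge\alpha(y_m)\ge\alpha(y_1)-1,\qquad \alpha(y_i)\le\alpha(y_{i+1})\quad(i<m,\ i\ne p).$$
So $y_1,\dots,y_p$ have a common dimension $d\ge2$, and the remaining $y_i$ all have dimension $d$ or all have dimension $d-1$.

Suppose all $y_i$ have dimension $d$. Split off $c$ in succession $d-1$ times. The result is narrow and contains $(Q,\mathbf 1)$. If $p>1$, the set $Q_0\setminus\{y_1\}$ is rooted at $y_2$ and sends two arrows to the thin vertex $y_1$, contradicting Lemma 3. So $p=1$, which is type B.

Otherwise $p<m$ and $y_{p+1},\dots,y_m$ have dimension $d-1$. Split off $c$ in succession $d-2$ times, and then split off the cycle through $w,y_1,\dots,y_p$. Now all $y_i$ are thin, and the last splitting creates arrows $y_m\to\infty\to y_{p+1}$. If $m>p+1$, the set $(c\cup\{\infty\})\setminus\{y_{p+1}\}$ is rooted at $y_{p+2}$ and sends two arrows to $y_{p+1}$, again contradicting Lemma 3. So $m=p+1$, which is type C. $\square$

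**Proposition 2.** *A narrow setting without thin vertices is of type D.*

**Proof.** Split off $\mathbf 1$ and delete the loops at $\infty$. This gives a narrow setting on a quiver $Q'$ with $Q'-\infty=Q$. The number of arrows into $\infty$ is $\#Q_1-\#Q_0$. It is positive because $Q$ is not a cycle, and it is at most one by Lemma 3 with $S=Q_0$.

Being strongly connected with $\#Q_1=\#Q_0+1$, the quiver $Q$ is a union of two cycles sharing a path from some $z$ to some $u$, possibly with $z=u$. The quiver $Q'$ is obtained by adding $u\to\infty\to z$.

Now $Q'$ has two more arrows than vertices, whereas types A, B and C have at most one more. By Proposition 1 the new setting is not prime. If $z\ne u$, the graph of $Q'$ consists of four internally disjoint paths between $z$ and $u$, and is not a connected sum. Hence $z=u$, this vertex is thin in $Q'$, and the three cycles through it are the prime components. They are simple by Lemma 1, so all their vertices are thin in $Q'$. This says that $\alpha-\mathbf 1=\mathbf 1$. $\square$

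### 3.3. Cofreeness of the Four Types

**Lemma 5.** *Let $V_0,\dots,V_p$, $p\ge1$, be vector spaces of dimension at least $d$, with $V_0=V_p=\mathbb C^d$. The tuples of linear maps $A_i:V_{i-1}\to V_i$ for which $A_p\cdots A_1$ is strictly upper triangular form a set of codimension at least $\binom{d+1}2$.*

**Proof.** We use induction on $d$, the case $d=0$ being trivial. For such a tuple put $x_0=e_1$ and $x_i=A_ix_{i-1}$. Then $x_p=0$. Let $s\ge1$ be the first index with $x_s=0$. For given $s$, the sequence $(x_i)$ depends on $\sum_{0<i<s}\dim V_i$ parameters. For a given sequence, the equations $A_ix_{i-1}=x_i$ define an affine space $L$ of tuples, of codimension $\sum_{0<i\le s}\dim V_i$.

Put $\overline V_i=V_i/\mathbb Cx_i$ for $i<p$, and $\overline V_p=V_p/\mathbb Ce_1$. Passing to induced maps is an affine surjection
$$L\to\bigoplus_i\mathrm{Hom}(\overline V_{i-1},\overline V_i).$$
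For our tuples the induced product is strictly upper triangular of size $d-1$. By induction they have codimension at least $\binom d2$ in $L$. Letting $(x_i)$ vary, we find codimension at least $\dim V_s+\binom d2\ge\binom{d+1}2$. $\square$

**Proposition 3.** *A setting whose prime components are of types A–D is cofree.*

**Proof.** It suffices to generate the invariants by $r$ homogeneous elements of positive degree and to show that the nullcone has codimension at least $r$. These elements then form a regular sequence, so the coordinate ring is free over the algebra they generate.

This property passes to connected sums at a thin vertex. Indeed, the trace along a closed path factors into traces along closed paths in the two pieces. So the two sets of generators together generate, and the nullcone is the product of the two nullcones. It remains to treat the four types. Generators are read off from Theorem 1 and the Cayley-Hamilton identity.

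*Type A.* The product of the arrows generates, and the nullcone is a hypersurface.

*Type B.* Let $C\in\mathrm{End}(V_u)$ be the product around the thick cycle. Let $i\in V_u$ and $j\in V_u^*$ be the arrows from and to $w$. The $2d$ elements $\operatorname{tr}C^k$ and $jC^{k-1}i$, $1\le k\le d$, generate. A nilpotent representation has a complete flag $U_\bullet$ of $V_u$ lowered by $C$, and an index $k$ with $i\in U_k$ and $j(U_k)=0$. For a fixed flag and index, these conditions have codimension at least $\binom{d+1}2+d$ by Lemma 5. Flags depend on $\binom d2$ parameters, which leaves codimension at least $2d$.

*Type C.* Regard $V_w\oplus V_{w'}$ as one space of dimension $d$. A representation is then a cycle of $p+1$ arbitrary $d\times d$ matrices. Write their product on $V_w\oplus V_{w'}$ as
$$M=\begin{pmatrix}\lambda&j\\ i&C\end{pmatrix}.$$
The $2d-1$ elements $\lambda$, $\operatorname{tr}C^k$ and $jC^{k-1}i$, $1\le k\le d-1$, generate. For a nilpotent representation, $M$ lowers a flag obtained from a complete flag of $V_{w'}$ by inserting $V_w$ at one of $d$ places. By Lemma 5 the codimension is at least $\binom{d+1}2-\binom{d-1}2=2d-1$.

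*Type D.* Let $C,C'$ be the products around the two cycles at their common vertex. The invariants are those of a pair of $2\times2$ matrices, classically generated by $\operatorname{tr}C$, $\operatorname{tr}C'$, $\det C$, $\det C'$ and $\operatorname{tr}CC'$. For a nilpotent representation, $C$ and $C'$ lower a common flag of $\mathbb C^2$. By Lemma 5 the codimension is at least $3+3-1=5$. $\square$

### 3.4. The Classification

**Theorem 4.** *Let $A$ be a smooth order and let $\xi\in X$ have local quiver data $(Q,\alpha,\gamma)$. The following are equivalent:*

1. *$\xi$ lies in the flat locus of the Brauer-Severi fibration;*
2. *$\dim\pi^{-1}(\xi)=n-1$;*
3. *every prime component of $(Q,\alpha)$ is of type A, B, C or D;*
4. *$(Q,\alpha)$ is cofree.*

**Proof.** The first condition implies the second because the general fiber is $\mathbb P^{n-1}$. If the second holds, $(Q,\alpha)$ is narrow by Theorem 2, and Lemma 1 with Propositions 1 and 2 gives the third. The third implies the fourth by Proposition 3.

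Suppose $(Q,\alpha)$ is cofree. Removing a trivial summand preserves flatness of the quotient map, so $N\to N/\!\!/\mathrm{GL}_\alpha$ is flat. By Theorem 2, $\mathtt{trep}_nA\to X$ is flat over a neighbourhood of $\xi$. The same then holds for the open subset $\mathtt{brauer}(A)$ of $\mathtt{trep}_nA\times\mathbb C^n$. Since $\mathtt{brauer}(A)\to\mathtt{BS}(A)$ is faithfully flat, it holds for $\pi$. $\square$

**Remark 1.** Type C gives the second ($p\ge2$) and fourth ($p=1$) items of [2, Theorem 5], with the chain of vertices of dimension $d-1$ cut down to one vertex. The need for this can be checked by hand. Take
$$w\rightleftarrows u,\qquad u\to y\to y'\to u,$$
with $\alpha(u)=2$ and the other vertices thin. This simple setting is the fourth item there, with $d=2$ and a chain of two vertices. Here $\dim\mathtt{rep}(Q,\alpha)=9$ and $\dim\mathrm{GL}_\alpha=7$. Requiring the arrow $y\to y'$ and the composite $w\to u\to w$ to vanish gives a $7$-dimensional family of nilpotent representations. In its general member the two arrows into $u$ span $V_u$, so general framing vectors generate it. Thus $\dim F\ge7+n-7=n$, and the fibration is not flat.

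**Remark 2.** We have avoided the formula $\dim F=\dim\mathtt{Null}(Q,\alpha)+n-\dim\mathrm{GL}_\alpha$ of [2, Theorem 4], which in general is only an upper bound. Take two vertices of dimensions $1$ and $4$, with four arrows in each direction and $\gamma=\mathbf 1$. The part of the nullcone where the arrows into the thick vertex span a space of dimension $r$ has dimension $16+r(4-r)$. The maximum is at $r=2$, but the framing can generate only if $r\ge3$.

## 4. Flat Points near Central Singularities

A simple cofree setting has $\dim\mathtt{Null}(Q,\alpha)=\dim\mathrm{GL}_\alpha-1$, so it is narrow. For simple settings, cofree and narrow are therefore equivalent by Section 3. We use this to recover [2, Theorems 6 and 7].

Let $\ell(x)$ be the number of loops at $x$. A strongly connected setting with at least two vertices is *reduced* if its thin vertices have no loops and
$$\alpha^{\rm in}(x)-\alpha(x)\ge\ell(x)+1,\qquad\alpha^{\rm out}(x)-\alpha(x)\ge\ell(x)+1\tag{3}$$
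for all $x$. This agrees with the definition in [2], since (3) is automatic when $\ell(x)\ge2$. Reduced settings are simple by Theorem 1.

**Theorem 5.** *A semisimple representation of a reduced setting has a cofree local setting if and only if the following conditions hold:*

- *its simple summands, counted with multiplicity, have disjoint supports;*
- *every arrow between different supports joins two thin vertices;*
- *contracting each support to a point gives an iterated connected sum of cycles.*

*In that case all prime components of the local setting are of type A.*

**Proof.** Suppose first that the supports are disjoint. All vertices of the local setting are then thin. An arrow $a$ between different supports contributes $\alpha(t(a))\alpha(h(a))$ parallel arrows to it. So in this case the assertion follows from the list.

It remains to exclude a representation with cofree local setting in which some vertex $x$ lies in the support of two summands. Choose one with the fewest summands. By Theorem 3, the summands on a cycle of its local quiver (one copy of each) can be replaced by a single simple representation with the same total dimension vector. Such simples form a family of positive dimension, so the new summand can be taken distinct from the others. This splits off the cycle from the local setting, which stays cofree by Lemma 1.

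If the local quiver has one vertex, split off a loop. This does not change the number of summands, so we may assume there are at least two vertices. Splitting off a cycle other than a loop lowers the number of summands. By minimality, all summands meeting $x$ have multiplicity one and lie on every such cycle. So two distinct thin vertices lie on every cycle that is not a loop. By the list, the local setting is one thin cycle with loops attached. If $\beta$ is the dimension vector of any summand and $\delta=\alpha-\beta$, it follows that
$$-\chi(\beta,\delta)=-\chi(\delta,\beta)=1.$$

No summand is one-dimensional, since $\beta=\varepsilon_y$ would give $-\chi(\delta,\beta)\ge2$ by (3). Hence $\beta^{\rm in}\ge\beta$ and $\delta^{\rm in}\ge\delta$ by (1). Choose the summand so that $\beta(x),\delta(x)>0$. All terms are nonnegative in
$$2=\sum_y\Big[(\beta^{\rm in}-\beta)(y)\,\delta(y)+(\delta^{\rm in}-\delta)(y)\,\beta(y)\Big].$$
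A vertex $y$ in both supports contributes at least $\ell(y)+1$, by (3). If one of the two supports is a proper subset of $Q_0$, an arrow leaves it, and the head of that arrow contributes at least $1$. So the two supports cannot both be proper. If exactly one is proper, it equals $\{x\}$ and $\ell(x)=0$, which gives a one-dimensional summand.

Thus both supports equal $Q_0$. Then $Q$ has two vertices, no loops, and $\alpha^{\rm in}=\alpha+\mathbf 1$. From $\alpha\cdot\alpha^{\rm in}=\alpha\cdot\alpha^{\rm out}$ and (3) we also get $\alpha^{\rm out}=\alpha+\mathbf 1$. Write $\alpha=(a,b)$, with $k$ arrows from the first vertex to the second. Then $ka=b+1$ and $kb=a+1$, so $a=b=1$. This contradicts $\alpha(x)\ge2$. $\square$
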